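\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\diff}{{\rm d}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}

\begin{document}

\title[Angle Variables and Stable Rank]{Global Angle Variables and the Stable Rank of Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
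A closed manifold is the base of a non-commutative integrable system of rank $r$ with global angle variables exactly
when it carries $r$ commuting, everywhere independent vector fields. Finding the largest such $r$ is Milnor's rank
problem. We solve a stable form of this problem, up to a bounded error. For every closed $d$-dimensional manifold
$V$ with $\chi(V)=0$, the product $V\times S^m$ carries $m-2d+1$ such vector fields. Hence the corank of
$V\times S^m$ stays bounded as $m$ grows if and only if $\chi(V)=0$. Similar bounds hold for linear sphere bundles
and for boundaries of regular neighborhoods of finite complexes. It follows that additivity of the rank fails, by
arbitrarily large amounts, for every closed manifold of positive rank. It also follows that these manifolds carry
regular Poisson structures of bounded corank which admit a Lagrangian foliation.
\end{abstract}

\maketitle

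\tableofcontents

\section{Introduction}

A regular non-commutative integrable system (NCI system) of rank $r$ with compact fibers is a Poisson map
$\phi:(M,\Pi)\to(B,\pi)$ whose fibers are $r$-dimensional tori, swept out by Hamiltonian flows. Action-angle
variables exist near each fiber \cite{LMV}. The obstructions to making them global were found by Duistermaat
\cite{Duis} and by Dazord and Delzant \cite{DD} for symplectic phase spaces, and by Fernandes, Laurent-Gengoux and
Vanhaecke \cite{FLV} for Poisson phase spaces.

In these works the system is given. One may also ask on which spaces systems with global variables exist at all.
Action variables have no critical points, so they are never globally defined when $B$ is closed. For angle variables
the question is much more delicate. It is shown in \cite{FLV} that they induce commuting, independent vector fields
on $B$, and conversely any such vector fields come from a system with global angle variables
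(Proposition~\ref{prp:base}).

The question therefore concerns the \textbf{rank} of $B$ in the sense of Milnor: the largest number of commuting
vector fields on $B$ which are independent at every point. We call $\dim B-\rank B$ the \textbf{corank} of $B$. By
Hopf's theorem the rank of a closed connected manifold is positive if and only if its Euler characteristic vanishes.
Beyond that, the classical results express rigidity. Lima \cite{Lima} showed that $S^3$ has rank one, although it is
parallelizable. A closed orientable manifold of corank at most one is a torus bundle over a torus \cite{RRW,CR}.
Milnor asked whether the rank is additive on products. A counterexample, made of mapping tori, was given in 2016 by
Turiel and Wasserman \cite{TW}.

We show that the rigidity disappears after one multiplies by a sphere of large dimension.

\begin{thm}\label{thm:product}
Let $V$ be a closed connected manifold of dimension $d$ with $\chi(V)=0$. For every $m\geqs 2d$,
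$$
  \rank(V\times S^m)\geqs m-2d+1\;.
$$
\end{thm}

Nothing is assumed about the fundamental group, the characteristic classes or the symmetries of $V$. In particular
the theorem applies to all closed connected manifolds of odd dimension. When $m$ is even, every vector field on $S^m$
has a zero, and yet all but $3d-1$ directions in $V\times S^m$ are spanned by commuting vector fields. As
$\chi(V\times S^m)=2\chi(V)$ for even $m$, we obtain a complete criterion.

\begin{cor}\label{cor:iff}
For a closed connected manifold $V$ the following are equivalent:
\begin{enumerate}
  \item[(i)] $\chi(V)=0$;
  \item[(ii)] The corank of $V\times S^m$ is bounded independently of $m$;
  \item[(iii)] There is a constant $c$ such that, for all $m>c$, the manifold $V\times S^m$ is the base of an NCI
    system of rank $m-c$ with compact fibers and global angle variables.
\end{enumerate}
\end{cor}

Theorem \ref{thm:product} is the case $\p V=\emptyset$, $\xi=0$, $q=m+1$ of our main result, which also describes the
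vector fields.

\begin{thm}\label{thm:main}
Let $V$ be a compact connected manifold of dimension $d$, possibly with boundary, with $\chi(V)=0$. Let $\xi$ be a
vector bundle over $V$, let $q>2d$, and let $B$ be the boundary of the disc bundle of $\xi\oplus\bbR^q$. Then $B$
carries $q-2d$ commuting vector fields which are independent at every point.

They can be chosen tangent to the fibers of a smooth map $B\to V$, homotopic to the bundle projection, in such a way
that on each fiber they belong to the Lie algebra of a torus which acts freely on that fiber.
\end{thm}

Here is the idea of the proof for $V\times S^m$. We replace the projection onto $V$ by a map with singularities,
all of whose fibers contain many circle factors. The manifold is presented as a level set of a function $H$ on a
family of intersections of quadrics over $V$. Each circle is present over the interior of the simplices of a
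triangulation. It is created where a nowhere vanishing vector field $v$ enters a simplex, and it is filled by a disc
where $v$ leaves. This is arranged so that all relevant fiberwise critical values of $H$ \emph{decrease} along $v$.
Then the level set is regular, and it stays regular while the circles are removed, which identifies it with
$V\times S^m$. Different circles use different triangulations, in general position, so that at most $d$ of them are
missing over any given point.

Several ingredients are borrowed. Triangulations transverse to a vector field are due to Thurston \cite{Thurston}.
Families of disjoint cells such that any $d+1$ of the families form a cover come from dimension theory
\cite{Ostrand}. Intersections of quadrics with torus actions are studied in \cite{BM}. That circles can be traded
for the vanishing of $\chi$ is the theme of Asimov's round handles \cite{Asimov}, and over $V=S^1$ our construction is
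a relative of Mather's mapping torus trick \cite{Mather}. To our knowledge the theorems above are new.

We should say what is not proved. The rank of $V\times S^m$ is determined only up to an error of at most $3d-1$. The
bound is attained for $d=1$, but we do not know the optimal constant in general. We obtain nothing about the rank of
$V$ itself, nor about $V\times S^m$ when $m$ is odd and $\chi(V)\neq0$.

The paper is organized as follows. Section \ref{sec:NCI} relates angle variables to the rank of the base. In
Section \ref{sec:switch} we construct the functions on $V$ which create and fill the circles. Theorem \ref{thm:main}
is proved in Section \ref{sec:proof}. Section \ref{sec:examples} contains examples and applications, concerning
products, regular neighborhoods, regular Poisson structures and minimal volume.

\bigskip
\begin{center}{\bf Conventions}\end{center}

Manifolds, maps and vector fields are of class $C^\infty$, and corners are rounded. Vector bundles carry Euclidean
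metrics, and $\bbR^q$ also denotes the trivial bundle of rank $q$. We write $\bbT^r=(\bbR/\bbZ)^r$. The Hamiltonian
vector field of $h$ is given by $X_h(g)=\{g,h\}$. The derivative of a function $f$ along a vector field $v$ is
written $vf$.

\section{Non-commutative integrable systems and the rank of their base}\label{sec:NCI}

\subsection{Angle variables}
We use the terminology of \cite{FLV}. An \textbf{NCI system of rank $r$ with compact fibers} is a surjective Poisson
submersion $\phi:(M,\Pi)\to(B,\pi)$ with compact connected fibers of dimension $r$, whose tangent spaces are spanned
by Hamiltonian vector fields of pullbacks of local functions on $B$. Among the vertical vector fields of this kind,
those whose time one flow is the identity form the \textbf{action lattice}, a local system on $B$ with fiber
$\bbZ^r$. \textbf{Global angle variables} are functions $\theta_1,\dots,\theta_r:M\to\bbR/\bbZ$ such that
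$$
  \{\theta_i,\theta_j\}=0\;,\qquad E_i(\theta_j)=\delta_{ij}\;,
$$
where $E_1,\dots,E_r$ is a global basis of the action lattice.

\subsection{The rank of the base}
\begin{prop}\label{prp:base}
A closed manifold $B$ is the base of an NCI system of rank $r$ with compact fibers and global angle variables if and
only if $\rank B\geqs r$. In that case one can take $\pi=0$, so that the system is Liouville integrable.
\end{prop}

\begin{proof}
Given global angle variables, the vector fields $X_{\theta_i}$ project to commuting vector fields on $B$ which are
independent at every point \cite[Propositions 4.3 and 4.9]{FLV}.

Conversely, let $Y_1,\dots,Y_r$ be commuting and everywhere independent on $B$. On $M=\bbT^r\times B$ the bivector
field
$$
  \Pi=\sum_{i=1}^r\frac{\p}{\p\theta_i}\wedge Y_i
$$
is Poisson, and the projection to $(B,0)$ is a Poisson map. Near any point of $B$ there are functions
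$p_1,\dots,p_r$ with $Y_i(p_j)=\delta_{ij}$, and the Hamiltonian vector field of the pullback of $p_j$ is
$\p/\p\theta_j$. These vector fields span the fibers and form a basis of the action lattice. Since
$\{\theta_i,\theta_j\}=0$, the $\theta_i$ are global angle variables.
\end{proof}

This gives the equivalence of (ii) and (iii) in Corollary \ref{cor:iff}. The implication (i) $\Rightarrow$ (ii) is
Theorem \ref{thm:product}. If $\chi(V)\neq0$, then $V\times S^m$ has rank zero for every even $m$, so that
(ii) $\Rightarrow$ (i).

\section{Switches along a vector field}\label{sec:switch}

In this section and the next one, $V$ is compact and connected, of dimension $d$, with $\chi(V)=0$.

\subsection{Switches}
By Hopf's theorem there is a nowhere vanishing vector field $v$ on $V$ which, on a collar of $\p V$, is the inward
pointing derivative along the collar. We fix $v$. We also fix a function $\psi:V\to[0,2]$ of the collar coordinate,
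extended by zero, such that
\begin{equation}\label{eq:psi}
  \psi=2\ \hbox{ on }\p V\;,\qquad v\psi<0\ \hbox{ wherever }\psi>0\;.
\end{equation}
If $V$ is closed, then $\psi=0$. The hypothesis $\chi(V)=0$ is used only to obtain $v$.

\begin{defn}\label{def:switch}
A \textbf{switch} is a pair of smooth functions $a,\e:V\to[0,2]$ such that, at every point where both $a<2$ and
$\e<2$,
$$
  a>0\ \Longrightarrow\ va<0\;,\qquad\qquad \e>0\ \Longrightarrow\ v\e>0\;.
$$
\end{defn}

In Section \ref{sec:proof} each switch will govern one circle. The circle is present where $a=\e=0$. It is cut open
where $a$ is large, and it is filled by a disc where $\e$ is large. Notice that $(2,\e)$ is a switch for every
smooth $\e:V\to[0,2]$.

\subsection{Systems of switches}
\begin{defn}\label{def:system}
A \textbf{system of $l$ switches of multiplicity $\mu$} consists of smooth functions $a_j^s$, $\e_j$ and
$\beta_j\geqs0$ on $V$, for $1\leqs j\leqs l$, where $a_j^s$ depends smoothly on $s\in[0,1]$, such that:
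\begin{enumerate}
  \item[(1)] $(a_j^s,\e_j)$ is a switch for all $j$ and $s$;
  \item[(2)] $a_j^1=2$ everywhere;
  \item[(3)] $a_j^0=\e_j=0$ wherever $\beta_j>0$;
  \item[(4)] At each point of $V$, at most $\mu$ of the functions $\beta_j$ vanish.
\end{enumerate}
\end{defn}

\begin{prop}\label{prp:system}
For every $l$ there exists a system of $l$ switches of multiplicity $d$.
\end{prop}

\begin{proof}
Attach an open collar to $\p V$ and extend $v$ to it without zeros. We use Thurston's jiggling lemma
\cite[Sect.~5]{Thurston}: given a plane field on a manifold and a compact subset, there is a smooth triangulation
which is in general position with respect to the plane field near that subset. For the line field spanned by $v$
this provides a finite smooth simplicial complex $K$, made of $d$-simplices and containing $V$ in its interior, with
the following property. If $\lambda_0,\dots,\lambda_d$ are the barycentric coordinates of a closed $d$-simplex
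$\sigma$, then none of the functions $v\lambda_i$ vanishes anywhere on $\sigma$.

These properties persist when $K$ is moved by a diffeomorphism which is $C^1$-close to the identity. By
transversality we can choose $l$ such copies $K_1,\dots,K_l$, one after the other, so that the intersection of the
$(d-1)$-skeleta of any $p$ of them is a finite union of submanifolds of codimension at least $p$. In particular, any
$d+1$ of these skeleta have empty intersection. For $\delta>0$, let $D_j\subset V$ be the set of points which lie in
a $d$-simplex of $K_j$ and have some barycentric coordinate at most $2\delta$. The sets $D_j$ are compact, and they
shrink to the skeleta as $\delta\to0$. We fix $\delta$ so small that any $d+1$ of them have empty intersection.

Choose a smooth function $b:\bbR\to[0,1]$ with $b=0$ on $(-\infty,\delta]$, $b=1$ on $[2\delta,\infty)$ and $b'>0$
on $(\delta,2\delta)$. Let $\sigma$ be a $d$-simplex of $K_j$. Let $I^+$ and $I^-$ be the sets of indices $i$ for
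which $v\lambda_i>0$, respectively $v\lambda_i<0$, on $\sigma$. Both are non-empty, since $\sum_iv\lambda_i=0$. On
$\sigma$ we put
\begin{align*}
  a_j^s&=2-2\prod_{i\in I^+}b(\lambda_i-s)\prod_{i\in I^-}b(3\lambda_i)\;,\\
  \e_j&=\Big(2-2\prod_{i\in I^-}b(\lambda_i)\Big)\prod_{i=0}^db(9\lambda_i)\;,\\
  \beta_j&=\prod_{i=0}^db(\lambda_i-\delta)\;.
\end{align*}
Near $\p\sigma$ these functions are equal to $2$, $0$ and $0$, so they define smooth functions on $V$.

Property (2) holds because $\lambda_i\leqs1$. We have $\beta_j>0$ exactly where all $\lambda_i>2\delta$, that is,
outside $D_j$. This gives (3) and (4).

To check (1), consider a point of $\sigma$ where $a_j^s<2$ and $\e_j<2$. From $a_j^s<2$ we get
$\lambda_i>\delta/3$ for all $i$, so that all factors $b(9\lambda_i)$ are equal to $1$ near this point. From
$\e_j<2$ we then get $\lambda_i>\delta$ for $i\in I^-$, so that the factors $b(3\lambda_i)$ are also equal to $1$
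nearby. Hence, near this point,
$$
  a_j^s=2-2\prod_{i\in I^+}b(\lambda_i-s)\;,\qquad \e_j=2-2\prod_{i\in I^-}b(\lambda_i)\;,
$$
and all the factors are positive. The factors of the first product are non-decreasing along $v$. If $a_j^s>0$, one
of them lies in $(0,1)$ and has positive derivative along $v$, so $va_j^s<0$. In the same way, $\e_j>0$ implies
$v\e_j>0$.
\end{proof}

\begin{remark}\label{rem:fibered}
Suppose that $V$ is closed and admits a submersion $\theta:V\to\bbR/\bbZ$, and choose $v$ with $v\theta=1$. Then
there are systems of multiplicity $1$. Indeed, let $\lambda_0\in[0,1)$ represent $\theta-j/l$, let
$\lambda_1=1-\lambda_0$, and use the formulas above with $I^+=\{0\}$ and $I^-=\{1\}$. For small $\delta$ the sets
$D_j$ are disjoint.
\end{remark}

\section{The commuting vector fields}\label{sec:proof}

We fix a vector bundle $\xi$ over $V$ and a system of $l$ switches of multiplicity $\mu$, with $k:=l-\mu>0$. We also
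fix a smooth, even, convex function $\kappa:\bbR\to[0,\infty)$ which vanishes exactly on $[-1,1]$. It is proper, and
\begin{equation}\label{eq:kappa}
  z\kappa'(z)>0\ \hbox{ where }\kappa(z)>0\;,\qquad \kappa'(z)=0\ \hbox{ where }\kappa(z)=0\;.
\end{equation}
We work over the interior of $V$. There the derivative of a non-negative function vanishes at each of its zeros, a
fact which we use repeatedly.

\subsection{A family of intersections of quadrics}
Since we will deform the switches, we keep the functions $\beta_j$ fixed and allow, in this subsection and the next
one, arbitrary switches $(a_j,\e_j)$ such that
\begin{equation}\label{eq:disjoint}
  \beta_j\e_j=0\qquad(1\leqs j\leqs l)\;.
\end{equation}
Consider the points $(x,w,y,z)$, with $x$ in the interior of $V$, $w\in\xi_x$, $y\in\bbC^l$ and $z\in\bbR^l$. Let
$Q$ be the set of those which satisfy
\begin{align}
  |y_j|^2&=1+\e_j(x)z_j&&(1\leqs j\leqs l)\;,\label{eq:quadric}\\
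  \sum_{j=1}^lj^i\beta_j(x)z_j&=0&&(0\leqs i\leqs k-1)\;.\label{eq:linear}
\end{align}
Any $k$ columns of the $k\times l$ matrix $(j^i)$ form an invertible Vandermonde matrix. At least $k$ of the
numbers $\beta_j(x)$ are non-zero, so the $k$ linear equations (\ref{eq:linear}) are independent for every $x$.

\begin{lemma}\label{lma:Q}
For fixed $x$, the differentials of the equations (\ref{eq:quadric}) and (\ref{eq:linear}) are independent at every
point of $Q$. Thus $Q$ is a manifold, and its projection to $V$ is a submersion.
\end{lemma}

\begin{proof}
If $y_j\neq0$, the $j$-th equation (\ref{eq:quadric}) has a non-zero derivative with respect to $y_j$, and $y_j$
occurs in no other equation. If $y_j=0$, then $\e_j(x)\neq0$, and so $\beta_j(x)=0$. In that case the $j$-th
equation has a non-zero derivative with respect to $z_j$, and $z_j$ occurs in no other equation. The remaining
equations (\ref{eq:linear}) are independent.
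\end{proof}

On $Q$ we consider the function
\begin{equation}\label{eq:H}
  H=\psi(x)+|w|^2+\sum_{j=1}^lf_j\;,\qquad f_j=a_j(x)\,|y_j-1|^2+\kappa(z_j)\;,
\end{equation}
and its level set $P=\{H=1\}$. All terms of $H$ are non-negative. On $P$ the variables $w$ and $z$ are bounded,
hence so is $y$, and $x$ stays in the compact subset $\{\psi\leqs1\}$ of the interior of $V$. So $P$ is compact.

\subsection{Regularity of the level set}
The following proposition is the heart of the proof. The restriction of $H$ to a fiber of $Q$ may well have critical
points on $P$, but at each of them $H$ decreases along $v$.

\begin{prop}\label{prp:regular}
The number $1$ is a regular value of $H:Q\to\bbR$.
\end{prop}

\begin{proof}
Let $(x,w,y,z)\in P$ be a critical point of the restriction of $H$ to the fiber of $Q$ over $x$. We will find a
vector tangent to $Q$ at this point on which $\diff H$ is negative. All functions on $V$ are evaluated at $x$.

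\smallskip
\emph{Step 1.} Rescaling $w$ shows that $w=0$. Next, rescale simultaneously all the $z_j$ for which $\e_j=0$. This
preserves (\ref{eq:quadric}). It also preserves (\ref{eq:linear}), because by (\ref{eq:disjoint}) only these
variables occur there. The derivative of $H$ under this rescaling is the sum of the corresponding numbers
$z_j\kappa'(z_j)$. By (\ref{eq:kappa}),
\begin{equation}\label{eq:step1}
  \e_j=0\quad\Longrightarrow\quad\kappa(z_j)=\kappa'(z_j)=0\;.
\end{equation}

\emph{Step 2.} We claim that
\begin{equation}\label{eq:step2}
  f_j>0\quad\Longrightarrow\quad a_j<2\ \hbox{ and }\ \e_j<2\;.
\end{equation}
Assume that $f_j>0$, and recall that $f_j\leqs1$.

Suppose first that $\e_j=0$. Then $|y_j|=1$, and $f_j=a_j|y_j-1|^2$ by (\ref{eq:step1}). Rotating $y_j$ shows that
$y_j=-1$. Hence $4a_j\leqs1$.

Suppose now that $\e_j>0$. Then $z_j$ does not occur in (\ref{eq:linear}), so $y_j$ can be varied freely, with $z_j$
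determined by (\ref{eq:quadric}). Therefore $y_j$ is a critical point of the function
$$
  F(u)=a_j|u-1|^2+\kappa\Big(\frac{|u|^2-1}{\e_j}\Big)\;,\qquad u\in\bbC\;,
$$
which satisfies $F(1)=0$ and $F(y_j)=f_j>0$.

If $\e_j\geqs1$, the argument of $\kappa$ is at least $-1$. Since $\kappa$ is convex and non-decreasing on
$[-1,\infty)$, the function $F$ is then convex, and all its critical points are minima. This is a contradiction, so
$\e_j<1$.

If $a_j=2$, then $|y_j-1|^2\leqs1/2$. The angular derivative of $F$ vanishes at $y_j$, so $y_j$ is real and positive,
and $y_j\neq1$. At such a point the derivative of the first term of $F$ along the real axis is non-zero and has the
sign of $y_j-1$, while that of the second term has the same sign or vanishes. This is again a contradiction, and
(\ref{eq:step2}) is proved.

\smallskip
\emph{Step 3.} Let $\hat v$ be the vector which projects to $v(x)$, is tangent to the zero section $w=0$, has no
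component along $y$, and has the components
$$
  \dot z_j=
  \begin{cases}
    -z_j\,(v\e_j)/\e_j&\hbox{ if }\e_j>0\;,\\
    -z_j\,(v\beta_j)/\beta_j&\hbox{ if }\beta_j>0\;,\\
    0&\hbox{ if }\e_j=\beta_j=0\;.
  \end{cases}
$$
We have $v\e_j=0$ when $\e_j=0$, and $v\beta_j=0$ when $\beta_j=0$. It follows that $\hat v$ annihilates all the
products $\e_jz_j$ and $\beta_jz_j$, so that it is tangent to $Q$. In view of (\ref{eq:step1}),
$$
  \diff H(\hat v)=v\psi+\sum_{j=1}^lc_j\;,\qquad
  c_j=(va_j)\,|y_j-1|^2-z_j\kappa'(z_j)\,\frac{v\e_j}{\e_j}\;,
$$
where the last term is omitted when $\e_j=0$.

If $f_j=0$, then $\kappa'(z_j)=0$. Moreover, either $y_j=1$, or $a_j=0$ and hence $va_j=0$. So $c_j=0$.

If $f_j>0$, then by (\ref{eq:step2}) the inequalities of Definition \ref{def:switch} apply, and both terms of $c_j$
are at most zero. If $a_j|y_j-1|^2>0$, the first term is negative. Otherwise $\kappa(z_j)>0$. Then $\e_j>0$ by
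(\ref{eq:step1}), and the second term is negative by (\ref{eq:kappa}). So $c_j<0$.

Finally, $v\psi\leqs0$ by (\ref{eq:psi}), with strict inequality if $\psi>0$. Since $\psi+\sum_jf_j=1$, at least one
of the numbers $\psi,f_1,\dots,f_l$ is positive. Therefore $\diff H(\hat v)<0$.
\end{proof}

\subsection{The diffeomorphism type of the level set}
From now on, $P$ denotes the level set which is associated with the switches $(a_j^0,\e_j)$ of our system.

\begin{prop}\label{prp:type}
The manifold $P$ is diffeomorphic to the boundary of the disc bundle of $\xi\oplus\bbR^{l+\mu}$, by a diffeomorphism
which commutes up to homotopy with the projections to $V$.
\end{prop}

\begin{proof}
We deform the defining equations of $P$ in three stages. At every moment the equations are regular, and their
solutions stay in a fixed compact set. By Ehresmann's theorem the solution sets are then all isotopic. The isotopies
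take place in vector bundles over $V$, which gives the statement about the projections.

In the first stage we use the switches $(a_j^s,\e_j)$, with $s$ going from $0$ to $1$. In the second stage we use
the switches $(2,s\e_j)$, with $s$ going from $1$ to $0$. Condition (\ref{eq:disjoint}) holds throughout, so
Lemma \ref{lma:Q} and Proposition \ref{prp:regular} apply.

At the end of the second stage the equations (\ref{eq:quadric}) read $|y_j|=1$. The equations (\ref{eq:linear}) say
that $z\in\cE_x$, where $\cE$ is a subbundle of $V\times\bbR^l$ of rank $\mu$ with trivial quotient. Writing
$y_j=e^{\sqrt{-1}\,\vartheta_j}$, the level set is given by $\psi+G=1$, where
$$
  G=|w|^2+\sum_{j=1}^l\big(4(1-\cos\vartheta_j)+\kappa(z_j)\big)\;.
$$
It lies in the region where all $|\vartheta_j|<\pi/2$. We view this region as an open subset of the vector bundle
$\eta=\xi\oplus\bbR^l\oplus\cE$, whose points we write as $\zeta=(w,\vartheta,z)$.

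In the third stage we replace $G$ by $G_s=(1-s)G+s|\zeta|^2$, with $s$ going from $0$ to $1$. We have $G_s>2$ when
some $|\vartheta_j|=\pi/2$, so the level sets $\{\psi+G_s=1\}$ stay in a compact part of the region. Where $G_s>0$,
the radial derivative of $G_s$ in the fibers of $\eta$ is positive. At a point of the level set where $G_s=0$ we
have $\diff G_s=0$ and $\psi=1$, hence $\diff\psi\neq0$. So these level sets are regular.

We end with the manifold $\{\psi+|\zeta|^2=1\}$, which is the boundary of the disc bundle of $\eta$ with its corner
rounded. Since $\cE\oplus\bbR^k$ is trivial and $l\geqs k$, we have $\eta\cong\xi\oplus\bbR^{l+\mu}$.
\end{proof}

\subsection{The torus actions}
\begin{prop}\label{prp:fields}
The manifold $P$ carries $k=l-\mu$ commuting vector fields which are independent at every point. They are tangent to
the fibers of $P\to V$. On the fiber over $x$ they belong to the Lie algebra of the torus which rotates the
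coordinates $y_j$ with $\beta_j(x)>0$, and this torus acts freely on that fiber.
\end{prop}

\begin{proof}
Let $R_j$ be the generator of the rotations of $y_j$. These vector fields are tangent to $Q$, they commute, and they
annihilate all functions of $x$. Hence the vector fields
$$
  X_i=\sum_{j=1}^lj^i\beta_j(x)\,R_j\qquad(0\leqs i\leqs k-1)
$$
on $Q$ commute.

Wherever $\beta_j(x)>0$ we have $a_j^0(x)=\e_j(x)=0$. The first equality shows that $H$ is invariant under the
rotations of $y_j$ in the fiber over $x$. So the $X_i$ are tangent to $P$. The second equality shows that $|y_j|=1$
in that fiber. So the torus which rotates these coordinates acts freely, and the corresponding $R_j$ are
independent. There are at least $k$ of them. By the Vandermonde property of the matrix $(j^i)$, the $X_i$ are
independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $l=q-d$. By Proposition \ref{prp:system} there is a system of $l$ switches of multiplicity $\mu=d$. By
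Proposition \ref{prp:type} the manifold $P$ is diffeomorphic to $B$. Proposition \ref{prp:fields} provides
$l-d=q-2d$ vector fields with the required properties.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The rank of a product}
Let $V$ be any closed connected $d$-dimensional manifold of positive rank. Then $\chi(V)=0$. For even $m\geqs2d$ we
have $\rank S^m=0$, and Theorem \ref{thm:product} gives
$$
  \rank(V\times S^m)-\rank V-\rank S^m\geqs m-3d+1\;.
$$
So every such $V$ is a factor in a counterexample to Milnor's additivity question, with a defect as large as one
wishes.

Both factors may be simply connected. For instance $S^3\times S^m$ has corank at most $8$ for every $m$, whereas a
torus which acts almost freely on it has dimension at most $2$ (see \cite{Halperin}). Taking for $V$ a sphere $S^d$
of odd dimension, we get $(d-1)$-connected manifolds of total Betti number $4$, of arbitrarily large dimension and of
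corank at most $3d-1$.

\subsection{Manifolds which fiber over the circle}
If the closed manifold $V$ fibers over the circle, we can use Remark \ref{rem:fibered} instead of
Proposition~\ref{prp:system}. With $\mu=1$ and $l=m$ we get
$$
  \rank(V\times S^m)\geqs m-1\;,
$$
whatever the dimension of $V$. For $V=S^1$ and $m\geqs2$ this is an equality. Indeed, a closed orientable manifold of
corank at most one is a torus bundle over a torus \cite{CR}, hence aspherical. Thus the bound of
Theorem~\ref{thm:product} is attained when $d=1$.

\subsection{Sphere bundles}
A vector bundle of rank $m+1>d$ over a $d$-dimensional manifold is of the form $\xi\oplus\bbR^{m+1-d}$. By
Theorem \ref{thm:main}, every linear sphere bundle over a closed connected $d$-dimensional manifold with $\chi=0$ has
corank at most $4d-1$. This bound depends neither on the bundle nor on the dimension of the fiber.

\subsection{Boundaries of regular neighborhoods}
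Let $X$ be a finite connected complex of dimension $p$, embedded in $\bbR^{2p+1}$, and let $V$ be a smooth regular
neighborhood of $X$. For $n>2p+1$ let $B_n=\p(V\times D^{n-2p})$. This is the boundary of a regular neighborhood of
$X$ in $\bbR^{n+1}$. If $\chi(X)=0$, Theorem \ref{thm:main} gives
$$
  \corank B_n\leqs6p+2\qquad\hbox{for all }n\;.
$$

This should be compared with the following upper bounds. If $\chi(X)\neq0$ and $n$ is even, then $B_n$ has rank zero.
If $\chi(X)$ is odd and $n>7$ is odd, then $B_n$ is stably parallelizable and its semi-characteristic modulo $2$ is
odd. By \cite{BK} it then has no more independent vector fields than $S^n$, so that
$\rank B_n\leqs2\log_2(n+1)+1$ by \cite{Adams}. Changing the Euler characteristic of $X$ by one can therefore move the
rank from at most logarithmic in $n$ to $n-O(1)$. We do not know how the rank grows when $n$ is odd and $\chi(X)$ is
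even and non-zero.

\subsection{Regular Poisson structures}
On open manifolds, regular Poisson structures satisfy an $h$-principle \cite{FF}. On closed manifolds, those of small
corank are hard to construct. Let $V$ be as in Theorem \ref{thm:product}, let $r\geqs1$ be such that
$2r\leqs m-2d+1$, and let $X_1,\dots,X_{2r}$ be commuting, everywhere independent vector fields on $V\times S^m$. Then
$$
  \Pi=\sum_{i=1}^rX_i\wedge X_{r+i}
$$
is a regular Poisson structure of rank $2r$. Locally there are coordinates in which the $X_i$ are coordinate vector
fields. In these coordinates one sees that $X_1,\dots,X_r$ are the Hamiltonian vector fields of local first integrals
of the foliation which they span, and that this foliation is Lagrangian. It is therefore an abstract NCI system in
the sense of \cite{FLV}, of Liouville type and without singularities. Taking $r$ maximal, we find that $V\times S^m$
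carries a regular Poisson structure of corank at most $3d$ with such a system. For example, $S^3\times S^m$ has one
of corank at most $9$ for every $m\geqs7$, although its second cohomology group vanishes.

\subsection{Minimal volume}
For each set $J$ of $k$ indices, let $U_J\subset P$ be the open set where $\beta_j>0$ for all $j\in J$. These sets
cover $P$. The torus which rotates the coordinates $y_j$, $j\in J$, acts freely on $U_J$ and preserves each
intersection $U_J\cap U_{J'}$. On any multiple intersection these actions commute, and together they generate a free
torus action. They form a polarized $T$-structure (see \cite{PP}). By the collapsing theorem of Cheeger and Gromov
\cite{CG}, a closed manifold with such a structure has Riemannian metrics of uniformly bounded curvature and
arbitrarily small volume. So the manifolds $B$ of Theorem \ref{thm:main} have minimal volume zero.

Conversely, minimal volume zero forces the Euler characteristic to vanish, by the Chern--Gauss--Bonnet formula. Hence,
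for a closed connected manifold $V$ and even $m\geqs2\dim V$, the minimal volume of $V\times S^m$ is zero if and only
if $\chi(V)=0$.

\end{document}
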